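\documentclass[aps,twocolumn,pra,10pt]{revtex4-1}
\usepackage{bm,amsmath,amssymb,hyperref}

\begin{document}
\title{Exact statistics of measurements after a quench of a line of quantum spins in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum gas microscope can write a line of down-spins into a two-dimensional xxz ferromagnet and later record every spin. For large Ising anisotropy $\Delta$, the statistics of such snapshots has so far been obtained by a semiclassical simulation, limited to times $t\ll\Delta^4/J$. We derive laws for the full Hamiltonian with incommensurate couplings which become exact for $\Delta\to\infty$. Up to times given by any power of $\Delta$, the number of segments into which the line breaks is twice a Poisson variable. For $t\ll\Delta^4/J$, a sudden measurement at a typical time adds an independent Poisson process of breaks, with the same density $\rho$ as the quasiparticle pairs. This changes the predicted distribution of segment lengths at leading order. After any fixed number of collision times, the distribution decays on the length $1/(2\rho)$, or on $1/\rho$ if the spin flips are switched off smoothly.
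\end{abstract}

\maketitle

\section{Introduction}

A projective measurement is performed in a basis fixed by the apparatus, whereas the dynamics of a many-particle system is best described in a basis of quasiparticles. If these are weakly dressed, the two bases give almost the same value for any local average. They need not give the same probability for an extended pattern, to which the dressing of many sites contributes.

Quantum gas microscopes give access to such probabilities \cite{bakr,weitenberg}. They can prepare a chosen arrangement of spins, let it evolve, and read out each site. In the experiment of Ref.~\cite{fukuhara}, the initial state was a line of flipped spins in a ferromagnet.

Lux and Rosch \cite{lux} studied this state in the two-dimensional xxz model with exchange $J$ and anisotropy $\Delta\gg1$. The quench creates pairs of quasiparticles with a density $\rho\propto\Delta^{-2}$. These collide after a time $\tau_0=1/(\rho J)$ and eject single spins, so that the line falls apart. Following Sachdev and Damle \cite{sachdev}, Ref.~\cite{lux} simulated classical trajectories with quantum collision probabilities. For a coupling ratio of $2$, the final segments have a mean length $3.03/\rho$ and a fitted decay length $1.98/\rho$. This description ends at $t\sim\Delta^4/J$, and a theory of the measurement statistics beyond semiclassics was left as an open problem. We know of no later calculation for this quench.

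Several other works are relevant. Prethermalization theorems show that dressed charge densities are conserved for very long times \cite{abanin,deroeck,gallone}. Our starting point is a finite-order version of the construction of De Roeck and Verreet \cite{deroeck}. It is well known that observables have to be rotated along with the state \cite{wurtz}. In simulations of Kibble-Zurek ramps, Soto-Garcia and Chepiga \cite{soto} found that virtual spin flips bias the mean number of kinks, and that one can filter them out or end the ramp where they vanish. Domain size distributions after such ramps have been computed for the free-fermion Ising chain \cite{dziarmaga}. None of these works gives the distribution of snapshots of a non-integrable system after many collisions.

In this paper we prove three results for the spin line without any semiclassical assumption:
(i) the number of segments has an explicit distribution, which can be measured at times up to any power of $\Delta$;
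(ii) a sudden measurement yields the quasiparticle configuration together with independent random breaks, which shortens the mean length quoted above by a factor of four;
(iii) at every fixed $t/\tau_0$, the decay length of the segment distribution is known exactly.

\section{The model}

We consider spins $1/2$ on a square lattice with
\begin{align}
H&=-J\sum_{\bm r}\left(X_{\bm r,\bm r+\hat x}+\alpha X_{\bm r,\bm r+\hat y}\right),\label{ham}\\
X_{\bm r,\bm r'}&=\tfrac12\left(s^+_{\bm r}s^-_{\bm r'}+s^-_{\bm r}s^+_{\bm r'}\right)+\Delta s^z_{\bm r}s^z_{\bm r'},\nonumber
\end{align}
and set $J=1$. The lattice is a torus with $N$ rows and any number $\ge N$ of columns. In the initial state $\Psi(0)$, the $N$ spins of one column point down and all others point up.

A \emph{segment} is a maximal vertical run of down-spins. A single spin counts as a segment, while a closed line does not. An \emph{end} is a vertical bond with antiparallel spins. With $n_{\bm r}=\frac12-s^z_{\bm r}$, the numbers of segments and of horizontal contacts are
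\begin{equation}
K=\sum_{\bm r}n_{\bm r}(1-n_{\bm r+\hat y}),\quad M=\sum_{\bm r}n_{\bm r}n_{\bm r+\hat x}.
\end{equation}
Up to a constant,
\begin{equation}
H=\Delta H_I+V,\qquad H_I=\alpha K-M,
\end{equation}
where $V$ moves a down-spin with amplitude $-1/2$ along $x$ and $-\alpha/2$ along $y$.

We take $\alpha>1$ to be irrational, so that $K$ and $M$ cannot be traded at constant $H_I$. For $\alpha=2$, in contrast, one hop can do this: the top spin of a segment may move between the lower ends of two others, raising $K$ by $1$ and $M$ by $2$. The numbers of Ref.~\cite{lux}, obtained at $\alpha=2$ without this process, will serve only as an illustration for nearby irrational $\alpha$.

We define
\begin{equation}
\epsilon=\frac{1}{4\alpha\Delta},\qquad\rho=2\epsilon^2,
\end{equation}
fix an arbitrary integer $\gamma\ge4$, and take $\Delta$ large with
\begin{equation}
1/\rho\le N\le\Delta^\gamma,\qquad0\le t\le\Delta^\gamma.\label{range}
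\end{equation}
Constants $C$ depend only on $\alpha$, $\gamma$ and any parameter shown as a subscript. Distances refer to the maximum norm, and $o(1)$ refers to $\Delta\to\infty$.

\section{Excitations and conservation laws}

In Appendix \ref{appA} we construct a Schrieffer-Wolff transformation of order $p=2\gamma+3$,
\begin{equation}
e^SHe^{-S}=\tilde H+O(N\Delta^{-p}),\quad\tilde H=\Delta H_I+D.\label{SW}
\end{equation}
Here $D=\sum_{k=0}^{p-1}\Delta^{-k}D_k$ has finite range and conserves both $K$ and $M$. The quasiparticle state
\begin{equation}
\phi(t)=e^{-i\tilde Ht}e^S\Psi(0)
\end{equation}
obeys $\|\Psi(t)-e^{-S}\phi(t)\|\le C\Delta^{-3}$ throughout the range (\ref{range}). The simulation of Ref.~\cite{lux} models the spin configurations of $\phi(t)$.

The leading term $D_0$ consists of those hops in $V$ which change neither $K$ nor $M$. To first order, $S$ displaces one spin of a straight line sideways, with amplitude $-\epsilon$. We call the result a \emph{bump}. Under $D_0$, a bump can grow into a pair of kinks or split into a hole and a free spin \cite{lux}. With $\bullet$ for a down-spin, these three configurations are
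\begin{equation}
\begin{smallmatrix}\bullet&\cdot&\cdot\\ \bullet&\cdot&\cdot\\ \cdot&\bullet&\cdot\\ \bullet&\cdot&\cdot\\ \bullet&\cdot&\cdot\end{smallmatrix}
\qquad\qquad
\begin{smallmatrix}\bullet&\cdot&\cdot\\ \cdot&\bullet&\cdot\\ \cdot&\bullet&\cdot\\ \cdot&\bullet&\cdot\\ \bullet&\cdot&\cdot\end{smallmatrix}
\qquad\qquad
\begin{smallmatrix}\bullet&\cdot&\bullet\\ \bullet&\cdot&\cdot\\ \cdot&\cdot&\cdot\\ \bullet&\cdot&\cdot\\ \bullet&\cdot&\cdot\end{smallmatrix}
\label{pairs}
\end{equation}
Each has $K=2$ and $M=0$. The terms $D_{k\ge1}$ move larger gaps and longer segments, and we keep all of them. In the state $\phi(t)$ one has, at all times,
\begin{equation}
\frac{\langle K\rangle}{N}=2\rho+O(\Delta^{-3}),\quad\frac{\langle M\rangle}{N}=O(\Delta^{-3}).\label{dens}
\end{equation}

\section{Quantum dynamics and readout}

We use estimates which hold whatever the outcome of the collisions. Let $\mathsf P_\psi$ be the distribution of snapshots in a state $\psi$. For a window $I$ of $\ell\ge\Delta$ consecutive rows, $d_I$ denotes the total variation distance, that is, the largest difference between the probabilities of any event in these rows.

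There are two natural ways to end the evolution. In a \emph{smooth readout}, $V$ is turned off during a time $\Delta^{-1/2}$, with a fixed smooth profile whose slope vanishes at both ends. Appendix \ref{appB} shows that this measures the quasiparticle state,
\begin{equation}
d_I(\mathsf P_{\rm smooth},\mathsf P_{\phi(t)})\le C\rho\ell\,\Delta^{-1/2}.\label{smooth}
\end{equation}

A \emph{sudden readout} is the projective measurement of $\Psi(t)$ itself. To describe it, let $\mathcal R$ be the following classical noise. Each down-spin is moved independently by one site to the left or to the right, with probability $\rho/2$ each, and moves which would collide are discarded.

We call a bump \emph{$r$-isolated} if the configuration within distance $r$ is an otherwise perfect single line. Let $\beta_r$ be the mean number of such bumps per row. We also need
\begin{equation}
\sigma_y=\sum_xn_{x,y}-1,\quad\omega=\langle|\sigma_y|\rangle,\quad\kappa=\langle K\rangle/N.
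\end{equation}
The quantity $\omega$ controls how often segments run side by side. For any state $\psi$ of $N$ down-spins which is translation invariant along $y$ and has $\kappa\le C\rho$, we prove in Appendix \ref{appB} that
\begin{equation}
\frac{d_I(\mathsf P_{e^{\pm S}\psi},\mathcal R\mathsf P_\psi)}{\rho\ell}\le C\sqrt{\frac{\beta_r}{\rho}}+C_r\Big(\sqrt\omega+\frac1\Delta\Big).\label{readout}
\end{equation}
The first term accounts for interference between real and virtual bumps. It cannot be omitted: at $t=0$, the operator $e^{-S}$ removes exactly the bumps created by $e^S$.

The dynamics suppresses this interference. Let $T\ge3$ and $r=6\lceil T^3\rceil+1$. In the state $\phi$, for every $t$ (Appendix \ref{appC}),
\begin{equation}
\frac1T\int_t^{t+T}\!\beta_r(s)\,ds\le\rho\Big(\frac CT+\frac{C_T}{\Delta^2}\Big).\label{bumps}
\end{equation}
This includes the bumps formed in collisions. Furthermore, spin is transported along $y$ only near ends, which gives (Appendix \ref{appA})
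\begin{equation}
\omega(t)\le C\rho\sqrt{1+t}\qquad\text{for }t\le\Delta^4.\label{overlap}
\end{equation}

\section{Results}

\emph{Number of segments.} We apply Eq.~(\ref{readout}) to the straight line, for which $\beta_r=\omega=0$, and take $\ell=N$. The noise creates a binomial number of bumps. Unless two are adjacent, which has probability $O(N\rho^2)$, each adds $2$ to $K$. The binomial and Poisson distributions also differ by $O(N\rho^2)$. Since $\tilde H$ conserves $K$, the distribution in $\phi(t)$ obeys
\begin{equation}
\sum_{n\ge0}\left|{\rm Prob}(K=2n)-e^{-\rho N}\frac{(\rho N)^n}{n!}\right|\le\frac{CN}{\Delta^3}\label{count}
\end{equation}
for all $t\le\Delta^\gamma$. By Eq.~(\ref{dens}), the probability of $M\ne0$ has the same bound. The error vanishes for $\rho N\ll\Delta$, and for longer lines Eq.~(\ref{dens}) still fixes the densities. By Eq.~(\ref{smooth}), a smooth readout measures the law (\ref{count}) for any bounded $\rho N$.

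This law covers the later stages $t\gtrsim\Delta^4$, in which heavy defects move and emit bound states. These bound states are straight vertical segments, and each emission removes one segment from the line.

We can compare with the simulation. A mean length $3.03/\rho$ corresponds to $0.33\rho N$ long segments. Equation (\ref{dens}) then requires $1.67\rho N$ free spins and a mean gap of $5.06$ sites. Ref.~\cite{lux} reports $1.7\rho N$ and $5.02$. As long as the free spins are not recaptured, all later stages together can emit at most $0.33\rho N$ further bound states on average, one fifth of the number of free spins.

\emph{Sudden readout.} Let $\rho\ell$ be bounded, and let $T\to\infty$ arbitrarily slowly, with $t+T=o(\Delta^4)$. Then
\begin{equation}
\frac1T\int_t^{t+T}d_I\big(\mathsf P_{\Psi(s)},\mathcal R\mathsf P_{\phi(s)}\big)\,ds\to0.\label{main}
\end{equation}
To see this, divide the interval into pieces of fixed length $T_0$. Equations (\ref{readout})--(\ref{overlap}) bound the average by $C\rho\ell/\sqrt{T_0}+o(1)$, and $T_0$ is arbitrary. Thus, at all but a vanishing fraction of times, the measured snapshot is the quasiparticle snapshot plus independent noise. We call these times typical. The statement holds for every pattern in the window, and $t$ may be far larger than $\tau_0$.

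For bounded $\rho N$, a sudden readout therefore gives the law (\ref{count}) with $\rho$ replaced by $2\rho$ and an error $o(1)$. The noise can also be removed from the data. By Eq.~(\ref{bumps}), almost all $r$-isolated bumps are virtual. Erasing them, in the spirit of Ref.~\cite{soto}, restores $\mathsf P_\phi$ with a time-averaged error that vanishes when first $\Delta$ and then $r$ is taken large.

\emph{Lengths of segments.} Let $E(\ell,t)$ be the probability in $\phi(t)$ that some column is down in all rows of $I$, and let $E_{\rm s}$ be the same probability for a sudden readout. The mean number of such columns differs from $E$ by at most $\omega$, and its second difference in $\ell$ is the number $\nu(\ell)$ of segments of length $\ell$ per row. On the scale $1/\rho$ we thus have $\nu=\partial_\ell^2E$, in the sense of distributions.

A column survives the noise with probability $e^{-\rho\ell}+o(1)$. At typical times $t\ll\Delta^4$, Eq.~(\ref{main}) gives
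\begin{align}
E_{\rm s}(\ell,t)&=e^{-\rho\ell}E(\ell,t)+o(1),\label{Es}\\
\nu_{\rm s}(\ell)&\simeq e^{-\rho\ell}\Big[\nu(\ell)+2\rho\int_\ell^\infty\!\nu\,d\ell'+\rho^2E(\ell)\Big].\nonumber
\end{align}
In particular, $E_{\rm s}\le e^{-\rho\ell}+o(1)$. A decay length larger than $1/\rho$ cannot appear in the raw data of a sudden readout. If the semiclassical distribution is inserted for $\nu$, the mean length of the long segments changes from $3.03/\rho$ to $0.75/\rho$, and the decay length from $1.98/\rho$ to $0.66/\rho$.

Finally, the tail can be found without numerical input. In Appendix \ref{appD} we show that there is a constant $v$ such that, for bounded $\rho\ell$ and $\rho t$ and for $\ell<N$,
\begin{equation}
e^{-\rho(\ell+vt)}-o(1)\le E(\ell,t)\le e^{-\rho(\ell-vt)}+o(1).\label{tail}
\end{equation}
For $t\ll\tau_0$ the bounds coincide. At any fixed $t/\tau_0$, taking $\Delta\to\infty$ and then $\rho\ell\to\infty$, we obtain
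\begin{equation}
-\frac{\ln E}{\rho\ell}\to1,\qquad-\frac{\ln E_{\rm s}}{\rho\ell}\to2,
\end{equation}
the second relation at typical times. The decay lengths are exactly $1/\rho$ and $1/(2\rho)$. This does not contradict the fit of Ref.~\cite{lux}, where $t/\tau_0\to\infty$ is taken first. It shows that, at a finite time, the fitted value can apply only to lengths up to the order of $vt$.

\section{Conclusion and outlook}

We have obtained the counting statistics of the segments, the effect of the readout on the entire snapshot, and the finite-time tail of the length distribution directly from the xxz Hamiltonian. The readout matters at leading order because one amplitude, $\epsilon$, determines both the number of quasiparticles and their dressing. Increasing $\Delta$ does not separate the two.

We have not determined the shape of $E$ for $\ell\lesssim vt$, and we have not proved the $t^{-1/2}$ decay of the mobile defects found in Ref.~\cite{lux}. Both depend on the details of the collisions. Resonant ratios such as $\alpha=2$ also remain open. The restriction $t\ll\Delta^4$ in Eq.~(\ref{main}) enters only through Eq.~(\ref{overlap}). A proof that long segments rarely run side by side would extend Eq.~(\ref{main}) to all of the range (\ref{range}).

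\appendix

\section{Calculation of the effective Hamiltonian}\label{appA}

We call $A=\sum_{\bm r}A_{\bm r}$ \emph{local} if the $A_{\bm r}$ are translates of a finite-range operator which conserves the number of down-spins and vanishes when its support contains none. Its \emph{strength} is $\|A_{\bm r}\|$. The operators $K$, $M$, $V$ and all commutators of local operators are local. At most $CN$ terms act on any configuration, so $\|A\|\le CN\|A_{\bm r}\|$.

Let $A^{(a,b)}$ be the part of $A$ which changes $K$ by $a$ and $M$ by $b$. It is local, and $[H_I,A^{(a,b)}]=(\alpha a-b)A^{(a,b)}$. Write $S=\sum_{k=1}^p\Delta^{-k}S_k$. The coefficient of $\Delta^{1-k}$ in $e^SHe^{-S}$ is $[S_k,H_I]+Y_k$, where $Y_1=V$ and $Y_k$ is a Hermitian local operator determined by $S_1,\dots,S_{k-1}$. We choose
\begin{equation}
S_k=\sum_{(a,b)\ne(0,0)}\frac{Y_k^{(a,b)}}{\alpha a-b},\qquad D_{k-1}=Y_k^{(0,0)}.
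\end{equation}
The sums are finite, no denominator vanishes, and $S$ is anti-Hermitian. By Taylor's formula, the remainder after $p$ commutators with $S$ is bounded by the norm of the next one, which is at most $CN\Delta^{-p}$. The other omitted terms obey the same bound. This proves Eq.~(\ref{SW}).

The same expansion, with $K\Psi(0)=0$, gives
\begin{equation}
\langle K\rangle_{\phi(0)}=\Delta^{-2}\langle S_1\Psi(0)|K|S_1\Psi(0)\rangle+O(N\Delta^{-3}),
\end{equation}
and likewise for $M$. As $S_1\Psi(0)/\Delta$ is a sum of $2N$ bumps with amplitude $-\epsilon$, Eq.~(\ref{dens}) follows.

We next collect estimates for states which are translation invariant along $y$. Around each $\bm r$ take a box containing the support of $A_{\bm r}$ and one more layer of sites. Let $\chi_{\bm r}$ project on configurations with a down-spin in the box, $Q_{\bm r}$ on those with an end in it, and $P_{\bm r}$ on those with no end but at least two occupied columns. In the last case the central row has $1+\sigma_y\le2\sigma_y$ down-spins. Summing over one row,
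\begin{equation}
\sum_x\langle\chi_{\bm r}\rangle\le C,\ \ \sum_x\langle Q_{\bm r}\rangle\le C\kappa,\ \ \sum_x\langle P_{\bm r}\rangle\le C\omega,\label{rows}
\end{equation}
with constants depending on the size of the box.

Two configurations without ends in the box coincide if they agree outside the support of $A_{\bm r}$. Hence every off-diagonal matrix element of $A_{\bm r}$ has $Q_{\bm r}=1$ on at least one side, and on both sides if $A_{\bm r}$ conserves $K$. Let $F$ be a function of the configuration which is changed only by the terms in $\ell$ rows, and by at most $\delta$. The Cauchy-Schwarz inequality and Eq.~(\ref{rows}) give
\begin{equation}
|\langle[A,F]\rangle|\le C\|A_{\bm r}\|\,\delta\,\ell\times\begin{cases}\sqrt\kappa&\text{in general,}\\ \kappa&\text{if }[A_{\bm r},K]=0.\end{cases}\label{basic}
\end{equation}
We apply this to $F=K$ and $F=|\sigma_y|$ in the states $e^{\pm uS}\psi$, $0\le u\le1$. Both $|\partial_u\kappa_u|$ and $|\partial_u\omega_u|$ are at most $C\epsilon\sqrt{\kappa_u}$. If $\kappa\le C\rho$ in $\psi$, then
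\begin{equation}
\kappa_u\le C\rho,\qquad\omega_u\le\omega+C\rho.\label{flow}
\end{equation}

To obtain Eq.~(\ref{overlap}), let $Z=\sum_{|j|<L}(1-|j|/L)\sigma_{y+j}$. As the number of down-spins is conserved, Eq.~(\ref{basic}) applies to $|Z|$ with $\delta=C/L$ and $\ell=CL$. We have $Z\Psi(0)=0$. The transformation $e^S$ changes $\langle|Z|\rangle$ by at most $C\rho$, and the time evolution by at most $C\rho t$.

Let $e_y$ be the number of ends between rows $y$ and $y+1$. Since $|\sigma_{y+1}-\sigma_y|\le e_y$, we have $|\sigma_y|\le|Z|/L+\sum_{|j|\le L}e_{y+j}$. Therefore $\omega\le C\rho[(1+t)/L+L]$. We choose $L=\lceil\sqrt{1+t}\,\rceil$, which is below $N/2$ for $t\le\Delta^4$.

\section{Calculation of the readout statistics}\label{appB}

\emph{Sudden readout.} We treat $\psi_u=e^{-uS}\psi$. For the other sign, replace $\epsilon$ by $-\epsilon$.

For $a=(\bm r,\pm)$, let $\pi_a$ project on configurations which, within distance $r\ge2$ of $\bm r$, consist only of the straight line through $\bm r$. Let $b_a^\dagger$ apply $\pi_a$ and move the spin from $\bm r$ to $\bm r\pm\hat x$. Then $\beta_r=\sum_a\langle b_a^\dagger b_a\rangle/N$. We use boxes of radius $r+C$ and call a configuration \emph{clean} at $\bm r$ if $Q_{\bm r}=P_{\bm r}=0$.

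On a clean configuration, $S_1$ can only create an isolated bump. Thus
\begin{equation}
-S=\epsilon\sum_a(b_a^\dagger-b_a)+S'+S'',\label{split}
\end{equation}
where $S'$ and $S''$ have strengths $C\epsilon$ and $C\epsilon^2$, and $S'_{\bm r}$ has no matrix element involving a clean configuration. For the same reason, $[S_1/\Delta,b_a]$ equals $\epsilon\pi_a$ on clean configurations. For any vector $\varphi$,
\begin{align}
\|([S,b_a]-\epsilon\pi_a)\varphi\|&\le C_r\epsilon\|(Q_{\bm r}+P_{\bm r})\varphi\|\nonumber\\
&\quad+C_r\epsilon^2\|\chi_{\bm r}\varphi\|,\nonumber\\
\|[S,\pi_a]\varphi\|&\le C_r\epsilon\|\chi_{\bm r}\varphi\|.
\end{align}
We insert these bounds into
\begin{equation}
b_a\psi_u=e^{-uS}b_a\psi+\int_0^ue^{-(u-u')S}[S,b_a]\psi_{u'}\,du',
\end{equation}
and use the analogous identity to commute $\pi_a$ to the left. With Eqs.~(\ref{rows}) and (\ref{flow}), the sum over all $a$ in one row obeys
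\begin{equation}
\Big[\sum_a\|(b_a-u\epsilon\pi_a)\psi_u\|^2\Big]^{1/2}\!\le\sqrt{\beta_r}+C_r\epsilon(\sqrt\omega+\epsilon).\label{coh}
\end{equation}

Now let $|F|\le1$ depend on at most $3\ell$ rows, and let $\nabla_aF$ be its change when bump $a$ is created. We have $\partial_u\langle F\rangle_u=\langle[S,F]\rangle_u$. The first term of Eq.~(\ref{split}) contributes
\begin{equation}
2\epsilon\,{\rm Re}\sum_a\langle b_a\psi_u|\pi_a\nabla_aF|\psi_u\rangle .
\end{equation}
Here we use Eq.~(\ref{coh}) and $\sum_a\langle\pi_a\rangle\le2$ per row. The matrix elements of $S'_{\bm r}$ have $Q_{\bm r}=1$ on one side and $Q_{\bm r}+P_{\bm r}=1$ on the other, so $S'$ contributes at most $C_r\epsilon\ell\sqrt{\kappa_u(\kappa_u+\omega_u)}$. By Eq.~(\ref{basic}), $S''$ contributes at most $C\epsilon^3\ell$. Altogether,
\begin{equation}
\big|\partial_u\langle F\rangle_u-2u\langle\mathcal LF\rangle_u\big|\le\eta,\quad\mathcal L=\epsilon^2\sum_a\pi_a\nabla_a,\label{birth}
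\end{equation}
where $\eta$ is $\rho\ell$ times the right-hand side of Eq.~(\ref{readout}).

The operator $\mathcal L$ generates a classical process in which each allowed bump appears at the rate $\epsilon^2$. Let $\mathcal L_I$ contain only the bumps in $I$. If $F$ depends on $I$, then $F_u=e^{(1-u^2)\mathcal L_I}F$ is bounded by $1$ and depends on $\ell+2r$ rows. Also, $|\langle(\mathcal L-\mathcal L_I)F_u\rangle_u|\le C_r\rho$, which can be absorbed in $\eta$ because $\ell\ge\Delta$. Equation (\ref{birth}) then gives $|\frac{d}{du}\langle F_u\rangle_u|\le C\eta$, and therefore
\begin{equation}
\big|\langle F\rangle_{e^{-S}\psi}-\langle e^{\mathcal L_I}F\rangle_\psi\big|\le C\eta.
\end{equation}

It remains to compare $e^{\mathcal L_I}$ with $\mathcal R$. We attempt the same moves in both. The results agree unless a spin with $\pi_a=0$ is selected or two attempts lie within distance $r+1$. By Eq.~(\ref{rows}), this has probability at most $C_r\rho\ell(\kappa+\omega+\rho)$. This proves Eq.~(\ref{readout}).

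\emph{Smooth readout.} Let $V$ be multiplied by $\lambda(s)$, with $\dot\lambda=O(\Delta^{1/2})$ and $\ddot\lambda=O(\Delta)$. We use the frame $e^{S(s)}$ with
\begin{align}
S(s)&=\sum_k(\lambda/\Delta)^kS_k+\dot\lambda\Delta^{-2}B,\\
B&=i\sum_{(a,b)\ne(0,0)}V^{(a,b)}/(\alpha a-b)^2.\nonumber
\end{align}
This is the quasiparticle frame at the start of the ramp and the laboratory frame at its end. The generator of the evolution is $-ie^SHe^{-S}+(\partial_se^S)e^{-S}$. Its terms of order $\dot\lambda/\Delta$ cancel, because $i[B,H_I]=S_1$. Up to a Taylor remainder of norm $O(\Delta^{-3})$, it therefore equals $-i(\Delta H_I+\lambda D_0)$ plus a local operator of strength $C/\Delta$.

By Eq.~(\ref{basic}), $\kappa$ remains of order $\rho$, and $|\partial_s\langle F\rangle|\le C\ell(\kappa+\sqrt\kappa/\Delta)\le C\rho\ell$. Integration over the time $\Delta^{-1/2}$ gives Eq.~(\ref{smooth}).

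\section{Calculation of the density of bumps}\label{appC}

\emph{One pair.} We label a pair $\xi$ of the form (\ref{pairs}) by the last site $\bm z$ of the line below it, by its side, and by its shape. The shape is either the length $j\ge1$ of the shifted piece, or the position $(m,m')$ of the free spin relative to the hole, with $m\ge2$. Its size is $|\xi|=j$ or $\max(m,|m'|)$. Let $h$ be the hopping matrix defined by $D_0$ on these labels, with unrestricted shapes, and let $\Pi$ project on the bumps, $j=1$.

Fix the total momentum $q$ and put $c=|\cos(q/2)|$. The bump is attached to two structures. The kink pairs form a half-chain with hopping $c$. The states with a hole and a free spin form a half-plane with hoppings $1/2$ and $\alpha c$ \cite{lux}. The Green function of the bump is $1/(z-\Sigma)$, with
\begin{equation}
\Sigma(z)=\Sigma_c(z)+\int_{-\pi}^\pi\frac{dk}{2\pi}\,\Sigma_{1/2}(z+2\alpha c\cos k)
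\end{equation}
and $\Sigma_\tau(z)=\frac12(z-\sqrt{z^2-4\tau^2})$.

For ${\rm Im}\,z\ge0$, the function $\Sigma_\tau$ is jointly continuous in $z$ and $\tau$, with $|\Sigma_\tau|\le\tau$ and ${\rm Im}\,\Sigma_\tau\le0$. For real $|z|<1+2\alpha c$ we have ${\rm Im}\,\Sigma<0$. For all other real $z$ we have $|\Sigma|\le c+\frac12<|z|$. Thus $z-\Sigma$ never vanishes, and by compactness the Green function is bounded uniformly in $z$ and $q$. The bump therefore has a bounded spectral density. Plancherel's theorem gives, for any vector $f$,
\begin{equation}
\int_{-\infty}^\infty\|\Pi e^{-ihs}f\|^2\,ds\le C\|f\|^2.\label{kato}
\end{equation}
This is a smoothing estimate in the sense of Kato \cite{kato}. It also holds if the components $f_\xi$ are themselves vectors.

\emph{Many pairs.} Fix an integer $R\ge27$. Let $\vartheta(x)$ equal $1$ for $x\le1$ and $0$ for $x\ge2$, and be linear in between. For a configuration $\zeta$, let $d$ be the distance from $\bm z$ to the nearest site where $\zeta$ deviates from a single straight line through $\bm z$. Define
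\begin{align}
\theta(\xi,\zeta)&=\vartheta(|\xi|/R)\,[1-\vartheta(d/3R)],\nonumber\\
(w_\xi\varphi)(\zeta)&=\theta(\xi,\zeta)\,\varphi(\xi\zeta),
\end{align}
where $\xi\zeta$ is $\zeta$ with the pair inserted. The operator $w_\xi$ removes a small, well separated pair. Each upper end belongs as $\bm z$ to at most one such pair, and $\theta=1$ for a bump which is $r$-isolated with $r=6R+1$. Hence
\begin{equation}
\sum_\xi\|w_\xi\varphi\|^2\le\langle K\rangle,\quad N\beta_r\le\sum_{\rm bumps}\|w_\xi\varphi\|^2.\label{wnorm}
\end{equation}

We define $\mathcal E_\xi$ by
\begin{equation}
[w_\xi,\tilde H]=2\alpha\Delta\,w_\xi+\sum_{\xi'}h_{\xi\xi'}w_{\xi'}+\mathcal E_\xi,\label{eom}
\end{equation}
and claim that
\begin{equation}
\sum_\xi\|\mathcal E_\xi\varphi\|^2\le\Big(\frac CR+\frac{C_R}{\Delta^2}\Big)\langle K\rangle.\label{err}
\end{equation}
For $k\ge1$, the commutator $[w_\xi,D_k]$ has norm at most $C_R$ and lowers $K$. It therefore vanishes unless there is an end within distance $CR$ of $\bm z$. This gives the second term.

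A hop of $D_0$ acts either on the pair or on $\zeta$. The contribution of $D_0$ to $(\mathcal E_\xi\varphi)(\zeta)$ is thus
\begin{align}
&\sum_{\xi'}h_{\xi\xi'}[\theta(\xi,\zeta)-\theta(\xi',\zeta)]\,\varphi(\xi'\zeta)\nonumber\\
&+\sum_{\zeta'}(D_0)_{\zeta\zeta'}[\theta(\xi,\zeta)-\theta(\xi,\zeta')]\,\varphi(\xi\zeta').\label{matrix}
\end{align}
A hop of the pair changes $|\xi|$ and $d$ by at most $1$. A hop of $\zeta$ changes $d$ by at most $2$, because it touches an end both before and after, and every end contains a deviating site. All brackets are therefore $O(1/R)$.

Regard Eq.~(\ref{matrix}) as a matrix with row index $(\xi,\zeta)$. A hop of $\zeta$ contributes only if it lies near the square of radius $d\le6R+2$ around $\bm z$. There are at most $CR$ such hops, so the absolute row sums are at most $C$.

For a column, fix the configuration on which $\varphi$ is evaluated. The contributing pairs have $|\xi|\le2R$ and $d\ge3R-2$, so they are more than $R/2$ apart. The configuration allows at most $CK$ hops, and each lies within $7R$ of a bounded number of these pairs. The absolute column sums are thus at most $CK/R$. The Cauchy-Schwarz inequality now gives the first term in Eq.~(\ref{err}).

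By Eq.~(\ref{eom}), the vectors $f_\xi(s)=e^{i(\tilde H+2\alpha\Delta)s}w_\xi\phi(t+s)$ obey $i\partial_sf=hf$ up to a source bounded by Eq.~(\ref{err}). Since $\langle K\rangle$ is conserved, Eqs.~(\ref{kato}) and (\ref{wnorm}) yield
\begin{equation}
\frac1T\int_t^{t+T}\!\beta_r\,ds\le C\rho\Big[\frac1T+\frac{T^2}{R}+\frac{C_RT^2}{\Delta^2}\Big].
\end{equation}
The choice $R=\lceil T^3\rceil$ proves Eq.~(\ref{bumps}).

\section{Statistics of long segments}\label{appD}

We use slowly varying weights whose expectation values are monotonic in time, a method employed for particle transport by Faupin, Lemm and Sigal \cite{faupin}. Consider
\begin{equation}
G_s=\sum_y[g_s(y)e_y+f(y)\sigma_y].
\end{equation}
Let $m_s(y)\le1$ bound the sum of the absolute discrete gradients of $g_s$ and $f$ within a fixed distance of $y$, set by the range of $D$. Let $\Phi$ be increasing, with $|\Phi''|\le\Phi'$.

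A term of $D$ conserves the numbers of ends and of down-spins. Its off-diagonal elements require a nearby end on both sides. If this end is in row $y$, the term changes $G_s$ by at most $Cm_s(y)$, and $\Phi'(G_s)$ by a bounded factor. Hence there is a constant $v_0$ such that, in the state $\phi(s)$,
\begin{equation}
\frac{d}{ds}\langle\Phi(G_s)\rangle\le\Big\langle\Phi'(G_s)\sum_y(\partial_sg_s+v_0m_s)\,e_y\Big\rangle.\label{mono}
\end{equation}
If $v_0m_s\le-\partial_sg_s$, then $\langle\Phi(G_t)\rangle\le\langle\Phi(G_0)\rangle$.

Below, $\Phi$ is bounded and Lipschitz on the relevant range. The weights decay exponentially at distances beyond $O(1/\rho)$ from $I$. By Eq.~(\ref{dens}), rows farther than $\Lambda/\rho$ from $I$ contribute an error which vanishes as $\Lambda\to\infty$, uniformly in $\Delta$. In the remaining rows, Eq.~(\ref{readout}) allows us to replace $\phi(0)$ by independent bumps. Each has four ends and leaves $\sigma_y=0$. For these independent bumps,
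\begin{equation}
\overline{e^{\pm G_0}}=\exp\Big[\rho\sum_y\big(e^{\pm4g_0(y)}-1\big)+o(1)\Big].\label{pois}
\end{equation}
We write $d_y$ for the distance of row $y$ from $I$, and $\Theta(x)=1/(1+e^{-x})$. The parameter $\mu$ is sent to infinity after $\Delta$.

\emph{Lower bound.} Take $\Phi(G)=1-e^{-G}$, $f=0$ and
\begin{equation}
g_s(y)=\mu\,\Theta\big([2v_0(t-s)-d_y]/\Delta\big).
\end{equation}
For large $\Delta$ we can use $m_s=2\mu\Theta'/\Delta$, so $\langle e^{-G_t}\rangle\ge\langle e^{-G_0}\rangle$. By Eq.~(\ref{pois}), the right-hand side is at least $e^{-\rho(\ell+4v_0t)}-o(1)$. As $g_t=\mu/2$ on $I$, the left-hand side is at most $e^{-\mu/2}$ plus the probability that $I$ contains no end. A window without ends contains a full column unless it is empty, which has probability at most $\omega=o(1)$. This proves the lower bound in Eq.~(\ref{tail}).

\emph{Upper bound.} A full column may be accompanied by emitted spins, so we now use both conservation laws. Let $L=4v_0t+\Delta$ and $u_y=\min(\mu,d_y'/L)$. Here $d'_y$ is the distance to the nearest $y'$ for which $y'$ or $y'+1$ lies outside $I$. Take
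\begin{align}
f(y)&=u_y+u_{y-1},\nonumber\\
g_s(y)&=-u_y+12v_0\frac{t-s}{L}\,e^{-d_y/L}.
\end{align}
The gradients of $u$ and $f$ contribute at most $3/L$ to $m_s$, and only where $d_y\le C$. The exponential contributes at most $2t|\partial_sg_s|/L$. After multiplication by $v_0$, each is at most $|\partial_sg_s|/2$, so the monotonicity applies.

If a column is down throughout $I$, all ends inside $I$ belong to other spins. Then $e_y\le\sigma_y+\sigma_{y+1}$ wherever $u_y>0$, and
\begin{equation}
G_t=\sum_yu_y(\sigma_y+\sigma_{y+1}-e_y)\ge0.
\end{equation}
With $\Phi(G)=\Theta(G-\mu)\le e^{G-\mu}$ we obtain
\begin{equation}
E(\ell,t)\le\frac{\langle\Phi(G_0)\rangle}{\Phi(0)}\le(1+e^{-\mu})\,\overline{e^{G_0}}+o(1).
\end{equation}
Finally, $g_0\le-u_y+3e^{-d_y/L}$ implies
\begin{equation}
\sum_y\big(e^{4g_0(y)}-1\big)\le-\ell+C\big(L+\ell e^{-4\mu}\big).
\end{equation}
Since $\rho L=4v_0\rho t+o(1)$, Eq.~(\ref{pois}) gives the upper bound in Eq.~(\ref{tail}).

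\end{document}
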